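\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{{\bf A}}
\newcommand{\chara}{\operatorname{char}}

\begin{document}

\title[The converse of Kaplansky's theorem]{Approximation types and the converse of Kaplansky's uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplansky proved that a valued field satisfying his ``hypothesis A'' has a unique maximal immediate extension. We give necessary and sufficient conditions for uniqueness for all defectless fields, countable fields and valued function fields of finite rank, and for all tame fields. In rank $1$, such a field has a unique maximal immediate extension only if it satisfies hypothesis A or its completion is maximal; otherwise it has as many as its cardinality permits. The proofs rest on invariants that a maximal field attaches to transcendental approximation types.
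\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper is concerned with the maximal immediate extensions of a valued field $(K,v)$. Krull \cite{Kr} showed that they exist. We {\it always count them up to valuation preserving isomorphism over $K$}. Notation and basic facts are collected in Section~\ref{sectprel}.

Kaplansky \cite[Theorem 5]{Ka} proved that there is only one if $(K,v)$ satisfies {\bf hypothesis A}. This hypothesis is empty if $\chara Kv=0$. If $\chara Kv=p>0$, then it says:
\sn
$\bullet$ \ the value group $vK$ is $p$-divisible, and
\sn
$\bullet$ \ every nonzero additive polynomial over the residue field $Kv$ is surjective on $Kv$.
\sn
He also gave an example in which uniqueness fails. To what extent is the hypothesis necessary? This is asked in \cite[Open Problem 2]{KuLU}. There is an obvious exception: if the completion of $K$ is maximal, then it is the only maximal immediate extension.

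The work on non-uniqueness that we know of deals with immediate {\it algebraic} extensions, and thus with the defect. Kuhlmann, Pank and Roquette \cite{KPR} explained hypothesis A by Galois theory, Dutta \cite{Du} studied the non-uniqueness of maximal purely wild extensions, and Kartas \cite{Kar} found uncountably many maximal immediate extensions of $\Q_p(p^{1/p^\infty})$. In the other direction, Blaszczok and Kuhlmann \cite{BK1,BK2} studied the transcendence degree of maximal immediate extensions and found fields that violate hypothesis A and still have a unique one.

Over a henselian defectless field there are no proper immediate algebraic extensions. In the language of \cite{KuAT}, all of its immediate {\it approximation types} are transcendental, so each of them determines a unique simple extension $K(y)$. Hence no simple extension can reveal a failure of uniqueness. We will show that it fails all the same.

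Let us call a valued field {\bf small} if it is countable or has finite transcendence degree over a trivially valued subfield. This covers all valued function fields over trivially valued ground fields, with or without defect. We set
\[
\kappa\>:=\>|Kv|^{\aleph_0}\>.
\]
If $(K,v)$ has finite rank, then its immediate extensions have cardinality at most $\kappa$, so there are at most $2^\kappa$ of them.

\begin{theorem}\label{MT1}
Take a valued field $(K,v)$ of rank $1$ which is defectless or small. If it satisfies hypothesis A or its completion is maximal, then it has a unique maximal immediate extension. In all other cases it has exactly $2^\kappa$ maximal immediate extensions.
\end{theorem}

This is a special case of a criterion for every finite rank. For a convex subgroup $\Delta$ of $vK$, we denote by $K_\Delta$ the residue field of the coarsening of $v$ with value group $vK/\Delta$. It carries an induced valuation with value group $\Delta$ and residue field $Kv$.

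\begin{theorem}\label{MT2}
Take a henselian field $(K,v)$ of finite rank which is defectless or small. Let $\{0\}=\Delta_0\subsetneq\ldots\subsetneq\Delta_r=vK$ be the convex subgroups of $vK$, and set $K_i:=K_{\Delta_i}$. Then $(K,v)$ has a unique maximal immediate extension if and only if each $i\in\{1,\ldots,r\}$ satisfies at least one of the following conditions:
\sn
a) $\chara K_{i-1}=0$, or $K_i$ satisfies hypothesis A;
\sn
b) the completion of $K_i$ is maximal;
\sn
c) $\Delta_i/\Delta_{i-1}\simeq\Z$, and all immediate extensions of $K_{i-1}$ are separable.
\sn
If a) and b) fail for some $i$ with $\Delta_i/\Delta_{i-1}\not\simeq\Z$, then there are exactly $2^\kappa$ maximal immediate extensions.
\end{theorem}

It is no restriction that $(K,v)$ is henselian, since a field and its henselization have the same maximal immediate extensions. For defectless fields the second part of c) is automatic, so for them the number is always $1$ or $2^\kappa$. For tame fields we can also drop the condition on the rank.

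\begin{theorem}\label{MT3}
Take a tame field $(K,v)$ with $\chara Kv=p>0$. Set $\Delta:=vK$ if $\chara K=p$, and let $\Delta$ be the convex subgroup generated by $vp$ otherwise. Then $(K,v)$ has a unique maximal immediate extension if and only if it satisfies hypothesis A or the completion of $K_\Delta$ is maximal.
\end{theorem}

Kaplansky used his theorem to show that maximal fields of equal characteristic which satisfy hypothesis A are power series fields, possibly with a factor set. Here too the hypothesis is needed.

\begin{corollary}\label{MC}
Take a countable field $k$ of characteristic $p>0$ and a countable dense subgroup $\Gamma$ of $\R$ which together violate hypothesis A. Then there are $2^{2^{\aleph_0}}$ pairwise non-isomorphic maximal fields of characteristic $p$ with residue field $k$ and value group $\Gamma$. At most $2^{\aleph_0}$ of them are power series fields with a factor set.
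\end{corollary}
\noindent
This applies for instance to $k=\F_p$ and $\Gamma=\Q$.

\smallskip
Let us describe the method. An element $y$ that realizes a given immediate approximation type can be moved within a ball. Such a move changes which of certain algebraic equations over $K(y)$ are solvable. We consider infinitely many equations, which react only to larger and larger moves. Any finite number of them can be controlled by a suitable move, so by compactness they can all be prescribed in some immediate extension. But in a {\it fixed} maximal field, a single move cannot change their eventual behaviour at will. This yields the invariants of Section~\ref{sectinv}. In Section~\ref{sectmany} we construct $\kappa$ independent approximation types whose invariants can be chosen freely. The theorems are then proved in Section~\ref{sectproofs}.

We do not settle the problem for all valued fields. Our conditions are sufficient for every henselian field of finite rank, and Theorem~\ref{many} gives non-uniqueness for many fields that are neither defectless nor small. The remaining fields with defect, and non-tame fields of infinite rank, are not covered.

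\section{Preliminaries}\label{sectprel}
We write $\cO_K$ for the valuation ring of $(K,v)$, $va$ for the value and $av$ for the residue of an element $a$, and $\tilde K$ for the algebraic closure of $K$. An extension is {\bf immediate} if it changes neither value group nor residue field. A field is {\bf maximal} if it has no proper immediate extension, and {\bf algebraically maximal} if it has no proper immediate algebraic extension. We take $0\in\N$.

A finite extension $E$ of a henselian {\bf defectless} field $K$ satisfies $[E:K]=(vE:vK)[Ev:Kv]$ and thus has a valuation basis. Consequently, each element of $E$ has a best approximation in each $K$-subspace of $E$. Moreover, $K$ is algebraically maximal, and its immediate extensions are linearly disjoint from $E$, hence separable. Each coarsening of $v$, and each $K_\Delta$, is again henselian and defectless. A field of residue characteristic $p>0$ is {\bf tame} if and only if it is henselian and defectless with perfect residue field and $p$-divisible value group; see \cite{KuT}.

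\subsection{Immediate approximation types}
We recall what we need from \cite[Section 3]{KuAT}, which recasts Theorems 1--4 of \cite{Ka}. We write $B_\gamma(c,K)=\{a\in K\mid v(a-c)\geq\gamma\}$. A nest of such balls with empty intersection, together with all balls that contain one of them, is an {\bf immediate approximation type} $\bA$ over $(K,v)$. The set of its radii is its {\bf support}, an initial segment of $vK$ without maximal element. We will call $\bA$ {\bf bounded} if its support is not all of $vK$.

An element $y$ of an extension {\bf realizes} $\bA$ if $v(y-c)\geq\gamma$ whenever $B_\gamma(c,K)\in\bA$. In this case, $y'$ also realizes $\bA$ if and only if $v(y-y')$ is larger than the support. The type $\bA$ is {\bf transcendental} if it is not realized in any algebraic extension. If $y$ realizes a transcendental $\bA$, then $K(y)|K$ is immediate and its valuation is determined by $\bA$. Over an algebraically maximal field, all immediate approximation types are transcendental.

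A field is maximal if and only if it has no immediate approximation types. Hence if the completion of $K$ is not maximal, then there is a bounded one over $K$.

\begin{lemma}\label{transfer}
Take a transcendental immediate approximation type $\bA$ over $(L,v)$ and an extension $(\Omega|L,v)$ such that $v\Omega=vL$ and $Lv$ is relatively algebraically closed in $\Omega v$. If $y$ realizes $\bA$ in an elementary extension $\Omega^*$ of $\Omega$, then the relative algebraic closure $L'$ of $L(y)$ in $\Omega^*$ is an immediate extension of $L$.
\end{lemma}
\begin{proof}
Since $L(y)|L$ is immediate, $vL'/vL$ is a torsion group and $L'v|Lv$ is algebraic. On the other hand, $v\Omega^*/vL$ is torsion free and $Lv$ is relatively algebraically closed in $\Omega^*v$.
\end{proof}

\subsection{Coarsenings}
Take a convex subgroup $\Delta$ of $vK$. We denote the corresponding coarsening by $w$, on $K$ as well as on all of its immediate extensions, so that $Kw=K_\Delta$. A field $(M,v)$ is maximal if and only if $(M,w)$ and $M_\Delta$ are.

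\begin{lemma}\label{coarse}
1) For every maximal immediate extension $\bar M$ of $K_\Delta$ there is a maximal immediate extension $M$ of $K$ with $M_\Delta=\bar M$. Hence $K$ has at least as many maximal immediate extensions as $K_\Delta$.
\sn
2) Assume that $\chara K_\Delta=0$, or that $vK/\Delta\simeq\Z$ and all immediate extensions of $K_\Delta$ are separable. If $K_\Delta$ has a unique maximal immediate extension, then so does $K$.
\end{lemma}
\begin{proof}
1): Choose an extension of $(K,w)$ with value group $wK$ and residue field $\bar M$, compose $w$ with the valuation of $\bar M$, and pass to a maximal immediate extension.
\sn
2): Take maximal immediate extensions $M$ and $M'$ of $K$, and an isomorphism $M_\Delta\to M'_\Delta$ of valued fields over $K_\Delta$. It suffices to lift it to an isomorphism $(M,w)\to(M',w)$ over $K$, as every such lift preserves $v$.

Assume that $\chara K_\Delta=0$. We lift a transcendence basis of $M_\Delta|K_\Delta$ and its image, and then use Hensel's Lemma. This gives a lift between subfields of $M$ and $M'$ with residue fields $M_\Delta$ and $M'_\Delta$. It extends to $M$ by Kaplansky's theorem for residue characteristic $0$.

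In the second case, the rings of $w$ in $M$ and $M'$ are complete discrete valuation rings with a common prime element from $K$ and with separable residue field extensions. By \cite[Theorems 26.9 and 28.10]{Mat}, the first is formally smooth over the ring of $w$ in $K$. So our isomorphism lifts to a homomorphism into the second, which is bijective by completeness.
\end{proof}

Every valued field $(M,v)$ admits an injection into the set of functions $vM\to Mv$ with well-ordered support (cf.\ \cite{Gr}). In finite rank, $|vM|\leq 2^{\aleph_0}$ and well-ordered subsets of $vM$ are countable. This gives the bound $|M|\leq\kappa$ mentioned in the Introduction.

\section{Invariants of approximation types}\label{sectinv}
Throughout this section, $(K,v)$ is a valued field of arbitrary rank with residue field $k$ of characteristic $p>0$. We fix $\eta\in vK$ and an initial segment $S$ of $vK$ without maximal element such that
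\begin{equation}\label{etaS}
0\><\>3\eta\><\>vp\>,\qquad -\eta\in S\>,\qquad 0\notin S\>.
\end{equation}
Here $vp=\infty$ if $\chara K=p$. We set $T:=vK\setminus S$. The only role of $\eta$ is to let us treat both characteristics at once: if $q$ is a power of $p$, then in every extension of $K$,
\begin{equation}\label{add}
va^q,\,vb^q\>\geq\>-2\eta\quad\Longrightarrow\quad v\bigl((a\pm b)^q-(a^q\pm b^q)\bigr)\>>\>\eta\>.
\end{equation}
There are two ways in which hypothesis A can fail, and we treat them separately.

\subsection{Perfect residue field and $p$-divisible value group}\label{sectperf}
Assume that $k$ is perfect and $vK$ is $p$-divisible, but hypothesis A fails. Then some monic separable additive polynomial $\bar\phi\in k[X]$ of degree $q>1$ is not surjective on $k$. We lift it to a monic polynomial $\phi=\sum_i c_iX^{p^i}\in\cO_K[X]$, and we choose $b\in\cO_K$ with $bv\notin\bar\phi(k)$. By (\ref{add}), $\phi$ is additive modulo elements of positive value on $\{z\mid v\phi(z)\geq-2\eta\}$.

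\begin{lemma}\label{approx}
Take a maximal extension $(\Omega,v)$ of $K$ with perfect residue field and $v\Omega=vK$, and take $a\in\Omega$ with $va\geq-2\eta$. Then $a=\phi(z)+c$ for some $z\in\Omega$ and $c\in\cO_\Omega$. If $cv\in\bar\phi(\Omega v)$ in such a representation, then $a\in\phi(\Omega)$.
\end{lemma}
\begin{proof}
Suppose that $v(a-\phi(z))<0$ for all $z$. If $\gamma=v(a-\phi(z))\geq-2\eta$, then we can pick $d$ with $v(a-\phi(z)-d^q)>\gamma$, and we obtain $v(a-\phi(z+d))>\gamma$. So these values $\gamma$ have no maximum. But the sets $\{z'\mid v(a-\phi(z'))\geq\gamma\}=B_{\gamma/q}(z,\Omega)$ form a nest of balls, and any element of its intersection yields a maximum. This is a contradiction.

The last assertion follows from Hensel's Lemma, since $\phi(z+X)-\phi(z)-c$ lies in $\cO_\Omega[X]$ and has reduction $\bar\phi(X)-cv$.
\end{proof}

\begin{lemma}\label{D}
There is a nonempty set $D\subseteq\cO_K^\times$, of cardinality $|k|$ if $k$ is infinite, with the following property. For every finite $D_0\subseteq D$ and all $c_d$ in an extension field of $k$, the curve
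\[
\bar\phi(Z_d)\>=\>(dv)X+c_d\qquad(d\in D_0)
\]
is absolutely irreducible.
\end{lemma}
\begin{proof}
After a translation over the algebraic closure we may assume that all $c_d$ are $0$. The equation $\bar\phi(Z)=X$ defines a Galois extension of $\tilde k(X)$ with group $\ker\bar\phi$. The fixed field of a subgroup of index $p$ is generated by an additive polynomial $U$ in $Z$ which maps $\ker\bar\phi$ onto $\F_p$, and then $U^p-U=\alpha X$ for some $\alpha\in\tilde k$. So in Artin--Schreier theory this extension corresponds to a group $WX$, where $W$ is a finite additive subgroup of $\tilde k$. Likewise, $\bar\phi(Z)=cX$ corresponds to $WcX$.

No nonzero element of $\tilde kX$ has the form $f^p-f$ with $f\in\tilde k(X)$. Hence our extensions are linearly disjoint, as required, if the sum $\sum_{d\in D}W\cdot dv$ is direct. We choose $D$ maximal with this property. Then for each $c\in k$ there is a nonzero $\alpha\in W$ such that $\alpha c$ lies in this sum. This gives the assertion on the cardinality.
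\end{proof}

Let $T'$ be the set of all $\tau\in T$ such that $\tau\leq\eta$ and $\tau$ is not the minimum of $T$. As $vK$ is densely ordered, $T'$ has no minimum. For each $\tau\in T'$ we choose $a_\tau\in K$ with $va_\tau=-\tau$. We call an element $y$ of an extension $M$ of $K$ {\bf split in} $M$ if
\[
da_\tau y\,\in\,\phi(M)\qquad\mbox{for all $d\in D$ and $\tau\in T'$.}
\]

\begin{proposition}\label{splitP}
Take an immediate extension $L$ of $K$ and a transcendental immediate approximation type $\bA$ over $L$ with support $S$ which contains $B_{-\eta}(0,L)$. Then $L$ has immediate extensions $L^+$ and $L^-$ of transcendence degree $1$ such that:
\sn
1) $\bA$ is realized by an element that is split in $L^+$;
\sn
2) in no immediate extension $M$ of $L^-$ is $\bA$ realized by an element that is split in $M$.
\end{proposition}
\begin{proof}
We first prove the following. {\it Given any $h_{d,\tau}\in L$ of value $\geq-2\eta$, there is an immediate extension $L'|L$ of transcendence degree $1$ and a realization $y\in L'$ of $\bA$ such that}
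\begin{equation}\label{pattern}
da_\tau y+h_{d,\tau}\,\in\,\phi(L')\qquad\mbox{for all $d\in D$ and $\tau\in T'$.}
\end{equation}
The field $k$ has a regular pseudo algebraically closed extension (see \cite[Chapter 13]{FJ}). Its perfect hull $k'$ is again pseudo algebraically closed, and $k$ is relatively algebraically closed in $k'$. Take a maximal extension $\Omega$ of $L$ with value group $vL$ and residue field $k'$. By compactness and Lemma~\ref{transfer}, it suffices to satisfy (\ref{pattern}) in $\Omega$ for all $d$ in a finite set $D_0$ and for finitely many values $\tau_1<\ldots<\tau_m$.

We start with any realization $y\in\Omega$ and treat $\tau=\tau_1,\ldots,\tau_m$ in this order. By Lemma~\ref{approx} we can write $da_\tau y+h_{d,\tau}=\phi(z_d)+c_d$ with $c_d\in\cO_\Omega$. The curve of Lemma~\ref{D} has a $k'$-rational point, so there is $e\in\cO_\Omega$ with $(de+c_d)v\in\bar\phi(k')$ for all $d\in D_0$. We replace $y$ by $y+e/a_\tau$, which still realizes $\bA$ since $\tau\in T$. By Lemma~\ref{approx}, the conditions for $\tau$ now hold. Those for $\tau_j<\tau$ remain true, because the elements concerned have changed by elements of positive value. This proves our claim.

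We obtain $L^+$ by taking all $h_{d,\tau}$ to be $0$.

For $L^-$, we choose a set $R\subseteq K$ with $|R|\leq|k|$ as follows. If $T$ has no minimum, then $R=\{0\}$. If $T$ has a minimum $\tau_0$, then $R$ is a set of representatives for the elements of value $\geq\tau_0$ modulo those of value $>\tau_0$. To each $\delta\in R$ we assign some $d_\delta\in D$ and a coinitial subset $T_\delta$ of $T'$ such that the sets $\{d_\delta\}\times T_\delta$ are pairwise disjoint. If $k$ is infinite, then we can take the $d_\delta$ to be distinct. If $k$ is finite, then we can take the $T_\delta$ to be disjoint. We set $h_{d,\tau}:=da_\tau\delta-b$ for $(d,\tau)\in\{d_\delta\}\times T_\delta$, and $h_{d,\tau}:=0$ for all other pairs. Let $L^-$ and $y$ be given by the claim.

Suppose that $y'$ realizes $\bA$ and is split in an immediate extension $M$ of $L^-$. Then $v(y'-y)>S$. As $M|K$ is immediate, there are $\delta\in R$ and $\tau\in T_\delta$ with $v(y'-y-\delta)>\tau$. For $d=d_\delta$ we have $z,z'\in M$ with
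\[
\phi(z')\>=\>da_\tau y'\quad\mbox{ and }\quad\phi(z)\>=\>da_\tau(y+\delta)-b\>.
\]
It follows that $v(\phi(z'-z)-b)>0$. So $z'-z\in\cO_M$ and $bv\in\bar\phi(k)$, a contradiction.
\end{proof}

\subsection{Imperfect residue field or value group not $p$-divisible}\label{sectimp}
Now assume that there is $t\in K^\times$ such that $vt\notin p\,vK$, or $vt=0$ and $tv\notin k^p$. In every immediate extension of $K$ we then have that
\begin{equation}\label{orth}
v(te^p+z^p)\>=\>\min\{vte^p,\,vz^p\}\>.
\end{equation}
We also assume that $S$ has a cofinal sequence $-\eta=\gamma_0<\gamma_1<\ldots$, which we fix.

A {\bf series} in an extension $L$ of $K$ is a sequence $u=(u_n)_{n\in\N}$ in $L$ with $p^nvu_n\geq\gamma_n$ for all $n$. A {\bf limit} of $u$ is an element $y$ with
\[
v\Bigl(y-\sum_{j<n}u_j^{p^j}\Bigr)\>\geq\>\gamma_n\qquad\mbox{for all }n\>.
\]
If $L|K$ is immediate and $u$ has no limit in $L$, then these conditions define an immediate approximation type $\bA_u$ over $L$ with support $S$. It contains $B_{-\eta}(0,L)$, and its realizations are the limits of $u$. We will say that $u$ {\bf unfolds in} $M$ if there is a series $(y_n)_{n\in\N}$ in $M$ such that
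\[
y_n\>=\>u_n+y_{n+1}^p\qquad\mbox{for all }n\>.
\]

\begin{proposition}\label{splitI}
Take an algebraically maximal immediate extension $L$ of $K$ and a series $u$ in $L$ without limit in $L$. Assume that one of the following holds:
\sn
i) there are $e_n\in K$ such that the values $p^nv(te_n^p)$ lie in $T$, and every element of $T$ is larger than one of them;
\sn
ii) $K$ is henselian and defectless, $vK=\R$, $S=\R_{<0}$, and $K$ is not dense in $L$.
\sn
Then $L$ has immediate extensions $L^+$ and $L^-$ of transcendence degree $1$ such that $u$ unfolds in $L^+$, but in no immediate extension of $L^-$.
\end{proposition}
\begin{proof}
Take any $b_n\in L$ with $p^nvb_n>S$. We claim that the series $(u_n+b_n)_{n\in\N}$ unfolds in an immediate extension of $L$ of transcendence degree $1$. Given $m$, we set $y_m:=0$ and define $y_n:=u_n+b_n+y_{n+1}^p\in L$ for $n=m-1,\ldots,0$. Then $p^nvy_n\geq\gamma_n$. By (\ref{add}), $y_0$ differs from $\sum_{j<m}(u_j^{p^j}+b_j^{p^j})$ by an element of positive value, so it satisfies the conditions for a limit of $u$ for all $n\leq m$. By compactness, $(u_n+b_n)$ unfolds in an elementary extension of $L$ in such a way that $y_0$ realizes $\bA_u$. This type is transcendental, and all $y_n$ are algebraic over $L(y_0)$. So the claim follows from Lemma~\ref{transfer}.

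We obtain $L^+$ by taking $b_n=0$, and $L^-$ by taking $b_n=te_n^p$. In case ii) we still have to choose the $e_n$. There we have $vt=0$, and we pick $x\in L$ with $\sigma:=\sup\{v(x-c)\mid c\in K\}<\infty$. We take $e_n=a(x-c')$ with $a,c'\in K$ such that $ve_n=0$ and $v(x-c')$ is so close to $\sigma$ that
\begin{equation}\label{far}
p\,v(e_n-c)\><\>p^{-2n}\qquad\mbox{for all }c\in K\>.
\end{equation}

Suppose that $u$ unfolds in an immediate extension $M$ of $L^-$. Let $(y_n)$ and $(y'_n)$ be series in $M$ that unfold $(u_n)$ and $(u_n+b_n)$, respectively, and set $\delta_n:=y'_n-y_n$. By (\ref{add}),
\begin{equation}\label{rec}
v(\delta_n-te_n^p-\delta_{n+1}^p)\>>\>\eta\>.
\end{equation}
Using (\ref{orth}) and induction, we obtain for every $n$:
\[
\mu\>:=\>\min\{\eta,v\delta_0\}\>=\>\min\{\eta,\,vb_0,\,\ldots,\,p^{n-1}vb_{n-1},\,p^nv\delta_n\}\>\geq\>\gamma_n\>.
\]
Thus $\mu\in T$ and $\mu\leq p^nvb_n$ for all $n$. In case i) this is a contradiction.

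In case ii) it shows that $v\delta_n\geq0$ for all $n$. As $Mv=Kv$, there are $d_0\in\cO_K$ and $\theta$ with $0<\theta\leq\eta$ and $v(\delta_0-d_0)\geq\theta$. Set $\theta_n:=\theta/p^n$, and assume that we have found $d_n\in\cO_K$ with $v(\delta_n-d_n)\geq\theta_n$. By (\ref{add}), (\ref{orth}) and (\ref{rec}), all $c,d\in\cO_K$ satisfy
\begin{align*}
\min\{\theta_n,\,p\,v(d_n^{1/p}-ct^{1/p}-d)\}&\>=\>\min\{\theta_n,\,v(d_n-tc^p-d^p)\}\\
&\>=\>\min\{\theta_n,\,p\,v(e_n-c),\,p\,v(\delta_{n+1}-d)\}\>,
\end{align*}
for any choice of the $p$-th roots. Since $K$ is henselian and defectless, $d_n^{1/p}$ has a best approximation in $K+Kt^{1/p}$, necessarily with coefficients in $\cO_K$. So the first expression attains a maximum. Since $M|K$ is immediate, the last expression can be increased whenever it is smaller than $\theta_n$. Hence there are $c$ and $d=:d_{n+1}$ such that $p\,v(e_n-c)\geq\theta_n$ and $v(\delta_{n+1}-d_{n+1})\geq\theta_{n+1}$. By induction this holds for all $n$, which contradicts (\ref{far}) as soon as $p^{-n}\leq\theta$.
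\end{proof}

\section{Construction of many maximal immediate extensions}\label{sectmany}
In this section, $(K,v)$ is a non-trivially valued field of finite rank. We denote by $\Delta$ the largest proper convex subgroup of $vK$ and by $w$ the corresponding coarsening. We view $wK$ as a subgroup of $\R$ and write $\bar\gamma\in wK$ for the image of $\gamma\in vK$. We assume:
\sn
$\bullet$ \ $wK$ is dense in $\R$, and $\chara Kw=p>0$;
\sn
$\bullet$ \ there is an immediate extension $(K(x)|K,v)$ such that either $wx=0$ and $xw$ is transcendental over $Kw$, or $x$ realizes a bounded transcendental immediate approximation type over $(K,w)$.

\begin{theorem}\label{many}
In this situation, assume that $(K,v)$ violates hypothesis A. If $vK\simeq\R$ and $Kv$ is imperfect, then assume in addition that $(K,v)$ is henselian and defectless. Then $(K,v)$ has exactly $2^\kappa$ maximal immediate extensions.
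\end{theorem}

We choose $\eta\in vK$ with $0<3\bar\eta<wp$. If $wK\ne\R$, then we choose a real number $\rho\notin wK$ with $-\bar\eta<\rho<0$; otherwise we set $\rho:=0$. Then $S:=\{\gamma\in vK\mid\bar\gamma<\rho\}$ satisfies (\ref{etaS}). We take $\gamma_n\in vK$ with $\gamma_0=-\eta$ such that the $\bar\gamma_n$ increase strictly to $\rho$. Series and their limits are defined as in Section~\ref{sectimp}; this does not involve the element $t$.

\subsection{Independent approximation types}
The following construction uses rapidly growing degrees to force algebraic independence. This idea goes back to MacLane and Schilling \cite{MS} and is developed in \cite{BK1}. We need a version that produces $\kappa$ series of our special shape.

\begin{proposition}\label{indep}
There is a family $(u^s)_{s\in I}$ of series in $K[x]$ with $|I|=\kappa$ such that in every immediate extension $L$ of $K(x)$, limits of distinct members of the family are algebraically independent over $K(x)$.
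\end{proposition}
\begin{proof}
For any such $L$, let $(L(\delta),w)$ be the Gau{\ss} extension of $(L,w)$. For every real $\epsilon>0$ there is $x'=a(x-c)$, with $a\in K^\times$ and $c\in K$, such that $wx'>-\epsilon$ and
\begin{equation}\label{shift}
x'\mapsto x'+\delta\ \mbox{ defines an embedding $(K(x),w)\to(L(\delta),w)$ over $K$.}
\end{equation}
Indeed, if $xw$ is transcendental, then we take $x'=x$. Otherwise, let $\sigma\in\R$ be the supremum of the values $w(x-c)$, $c\in K$. We choose $a$ with $-\epsilon<wa+\sigma\leq0$ and then $c$ with $wx'>-\epsilon$. As $w(\delta/a)\geq\sigma$, the elements $x$ and $x+\delta/a$ realize the same transcendental approximation type, which proves (\ref{shift}).

Consider the pairs $(n,\mu)$ where $n\in\N$ and $\mu$ is a monomial of degree $\leq n$ in $n+1$ variables. We list them so that $n$ is non-decreasing. Along this list we choose powers $q(n,\mu)\geq p^n$ of $p$ such that $q(n,\mu)>n(1+Q)$, where $Q$ is the sum of all powers chosen earlier. We choose $a_n\in K$ with $\bar\gamma_n<p^nwa_n<\bar\gamma_{n+1}$. Then we choose $x_n$ as in (\ref{shift}) such that
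\[
p^nwa_n+q(n,\mu)\,wx_n\>>\>\bar\gamma_n\qquad\mbox{for all }\mu\>.
\]
Let $I$ be the set of all sequences $s=(s_n)_{n\in\N}$ in a fixed set of representatives for $Kv$ in $\cO_K$. Then $|I|=\kappa$, and we obtain series $u^s$ by setting
\[
u^s_n\>:=\>a_n\sum_\mu\mu(s_0,\ldots,s_n)\,x_n^{q(n,\mu)/p^n}\>.
\]

Take a finite set $J\subseteq I$ and limits $y^s\in L$ of $u^s$ for $s\in J$. Suppose that $(x,(y^s)_{s\in J})$ is a zero of a nonzero polynomial over $K$ of total degree $d$. We fix $n\geq\max\{d,|J|\}$ so large that the tuples $(s_0,\ldots,s_n)$, $s\in J$, are distinct. We set
\[
z^s:=a_n^{-p^n}\Bigl(y^s-\sum_{j<n}(u^s_j)^{p^j}\Bigr)\>,\qquad
G^s(X):=\sum_\mu\mu(s_0,\ldots,s_n)^{p^n}X^{q(n,\mu)}\>.
\]
Substitution gives a nonzero polynomial $g(X,Y)$ over $K$, where $Y=(Y_s)_{s\in J}$, with $g(x_n,z)=0$. Its degree in $Y$ is at most $d$. Its degree in $X$ is at most $dE$, where $E$ is the largest $q(j,\mu)$ with $j<n$. From $p^nwa_n<\bar\gamma_{n+1}$ and (\ref{add}) we obtain that $w(z^s-G^s(x_n))>0$.

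We extend the embedding $x_n\mapsto x_n+\delta$ to an embedding $\iota$ of $(L,w)$ in a sufficiently saturated algebraically closed extension of $(L(\delta),w)$. Then also $w(\iota z^s-G^s(x_n+\delta))>0$. Using (\ref{add}) for $w$, we find that
\[
w\bigl(\iota z^s-z^s-G^s(\delta)\bigr)\>>\>0\>.
\]
The nonzero polynomial $g(x_n+X,z+Y)\in L[X,Y]$ vanishes at $(\delta,\iota z-z)$. We divide it by a coefficient of least value and pass to residues. As $\delta w$ is transcendental over $Lw$, we obtain a nonzero polynomial $h$ over $Lw$, with the same bounds on the degrees, such that
\[
h\bigl(X,(\bar G^s(X))_{s\in J}\bigr)\>=\>0\>.
\]
Here $\bar G^s$ is the reduction of $G^s$ with respect to $w$.

The coefficients of the $\bar G^s$ are the values of all monomials of degree $\leq n$ at $|J|\leq n$ distinct points. By interpolation, the $\bar G^s$ are linearly independent over $Lw$. After a linear change of the variables $Y$, we may thus assume that they have distinct degrees $q_s$, taken from the numbers $q(n,\mu)$. By the growth condition on these numbers, the sums $j+\sum_s\alpha_sq_s$ with $0\leq j\leq dE$ and $0\leq\alpha_s\leq d$ are pairwise distinct. So the monomials of $h$ yield polynomials of distinct degrees, whose sum cannot be $0$. This is a contradiction.
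\end{proof}

\subsection{Proof of Theorem~\ref{many}}
If $Kv$ is perfect and $vK$ is $p$-divisible, then we will say that a series is {\bf good in} $M$ if it has a limit that is split in $M$. Otherwise, we will say so if it unfolds in $M$. In both cases the property is preserved by embeddings over $K$. We claim:
\sn
$(*)$ \ {\it If $L$ is an algebraically maximal immediate extension of $K(x)$ and $u$ is a series in $L$ without limit in $L$, then $L$ has immediate extensions $L^+$ and $L^-$ of transcendence degree $1$ such that $u$ is good in $L^+$, but in no immediate extension of $L^-$.}
\sn
In the first case this is Proposition~\ref{splitP}, applied to $\bA_u$. In the second case we have to check the assumptions of Proposition~\ref{splitI}.
\sn
$\bullet$ \ If $wK\ne\R$, then $T=\{\gamma\mid\bar\gamma>\rho\}$, and i) holds since $wK$ is dense.
\sn
$\bullet$ \ If $wK=\R$ and $\Delta\ne\{0\}$, then $\Delta$ is an initial segment of $T$. Multiplying $t$ by a $p$-th power, we may assume that $vt\in\Delta$. Take $e\in K$ such that $ve<0$ generates $\Delta$ as a convex subgroup. Then i) holds with $e_n=e^n$.
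\sn
$\bullet$ \ If $wK=\R$ and $\Delta=\{0\}$, then $v=w$ and $Kv$ is imperfect. Since $K(x)|K$ is immediate, $x$ must realize a bounded approximation type, so $K$ is not dense in $L$. Hence ii) holds.
\sn
This proves $(*)$.

The rest is a counting argument of a kind familiar from model theory. By induction on the length, we construct for all sequences $\sigma$ of signs $+,-$ of length $<\kappa$ algebraically maximal immediate extensions $L_\sigma$ of $K(x)$. They will increase with $\sigma$, and the transcendence degree of $L_\sigma|K(x)$ will be at most the cardinality of the length of $\sigma$. At the start and at limit steps we take a maximal immediate algebraic extension of $K(x)$ or of the union of the preceding fields, respectively. Given $L_\sigma$, Proposition~\ref{indep} provides some $s_\sigma\in I$ such that $u^{s_\sigma}$ has no limit in $L_\sigma$. We apply $(*)$ to this series, and we let $L_{\sigma+}$ and $L_{\sigma-}$ be maximal immediate algebraic extensions of $L_\sigma^+$ and $L_\sigma^-$.

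For each sequence $\tau$ of length $\kappa$, let $M_\tau$ be a maximal immediate extension of the union of the $L_\sigma$, where $\sigma$ runs through the proper initial segments of $\tau$. We set
\[
\Sigma_\tau\>:=\>\{s\in I\mid u^s\mbox{ is good in }M_\tau\}\>.
\]
If $\tau$ and $\tau'$ branch at $\sigma$, then $s_\sigma$ lies in exactly one of $\Sigma_\tau$ and $\Sigma_{\tau'}$. So these $2^\kappa$ sets are distinct.

Now take any maximal immediate extension $M$ of $K$. Since all $u^s_n$ lie in $K[x]$, the image of $x$ under an isomorphism $M_\tau\to M$ over $K$ determines $\Sigma_\tau$, and hence $\tau$. So $M$ is isomorphic to $M_\tau$ for at most $|M|\leq\kappa$ sequences $\tau$. Therefore, the $M_\tau$ fall into $2^\kappa$ isomorphism classes. \qed

\section{Proofs of the main theorems}\label{sectproofs}

\subsection{Fields with defect}
Two further results are needed for small fields.

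\begin{lemma}\label{small}
If $(K,w)$ is small and $wK$ is a dense subgroup of $\R$, then there is a bounded transcendental immediate approximation type over $(K,w)$.
\end{lemma}
\begin{proof}
We extend $w$ to $\tilde K$ and choose $a_n\in K$ with bounded, strictly increasing values. There is a countable subfield $F$ of $K$ containing all $a_n$ such that $K$ is algebraic over $F(Z)$, where the residues of the elements of the set $Z$ are algebraically independent over $Fw$. This is trivial if $K$ is countable. If $K$ has finite transcendence degree over the trivially valued field $k_0$, then we start with the field generated by the $a_n$ and a transcendence basis of $K|k_0$. For each finite tuple in its residue field, we adjoin the coefficients of finitely many generators of the ideal of its relations over $k_0$. We repeat this countably often to obtain $F$, and take $Z$ to be a transcendence basis of $k_0|k_0\cap F$.

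For each $A\subseteq\N$, the balls of radius $wa_n$ around $\sum_{j\in A,\,j<n}a_j$ form a nest. Distinct sets $A$ give nests with disjoint intersections. As $\tilde F$ is countable, one of these nests has empty intersection in $\tilde F$, so it defines a transcendental immediate approximation type over $\tilde F$. Suppose that some $y\in\tilde K$ realizes it. Then $\tilde F(y)|\tilde F$ is immediate and transcendental, and $y$ is algebraic over $\tilde F(Z_0)$ for a finite set $Z_0\subseteq Z$. So $\tilde F(y,Z_0)|\tilde F(y)$ has transcendence degree $|Z_0|-1$, while its residue field extension has transcendence degree at least $|Z_0|$. This is impossible. Hence the nest has empty intersection in $\tilde K$, and it defines the required type over $K$.
\end{proof}

\begin{lemma}\label{insep}
Take a convex subgroup $\Delta$ with $vK/\Delta\simeq\Z$. If $K_\Delta$ has an immediate extension that is not separable, then $K$ has two non-isomorphic maximal immediate extensions.
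\end{lemma}
\begin{proof}
Let $\cO$ be the ring of the coarsening $w$, with prime element $\pi$, and let $\bar M$ be a maximal immediate extension of $Kw=K_\Delta$ that is not separable. Let $m$ be minimal such that some $m$ elements of $Kw$ are linearly independent over $(Kw)^p$ but not over $\bar M^p$. After scaling, we can take them to be $1,\bar a_2,\ldots,\bar a_m$, with $a_j\in\cO$, and write the relation as
\begin{equation}\label{rel}
1+\sum_{j=2}^m\bar a_j\bar y_j^{\,p}\>=\>0\>,\qquad\bar y_j\in\bar M\>.
\end{equation}
By minimality, the $\bar y_j$ are uniquely determined. They are also linearly independent over $Kw$, since otherwise we could eliminate one of them from (\ref{rel}).

Set $f:=1+\sum_ja_jY_j^p$. Let $\mathcal R$ be the localization of $\cO[Y_2,\ldots,Y_m]$ at the kernel of the map to $\bar M$ that sends $Y_j$ to $\bar y_j$. We claim that the image of $f$ in $\mathcal R/\pi\mathcal R$ does not lie in the square of the maximal ideal. Otherwise, take a derivation $\partial$ of $Kw$ with $\partial\bar a_2\ne0$ and extend it by $\partial Y_j=0$. We obtain that $\sum_j(\partial\bar a_j)\bar y_j^{\,p}=0$. A basis of the $(Kw)^p$-span of the $\partial\bar a_j$ has fewer than $m$ elements, so it remains independent over $\bar M^p$. Expanding in this basis gives a non-trivial linear relation between the $\bar y_j$ over $Kw$, a contradiction.

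Hence for $\epsilon\in\{0,1\}$, the elements $\pi$ and $f-\epsilon\pi$ are part of a regular system of parameters of $\mathcal R$. Dividing by all of these parameters except $\pi$, we obtain a discrete valuation ring with prime element $\pi$ and residue field $Kw(\bar y_2,\ldots,\bar y_m)$. By part 1) of Lemma~\ref{coarse}, its quotient field lies in a maximal immediate extension $M_\epsilon$ of $(K,v)$ with $M_\epsilon w=\bar M$.

Suppose that $M_0\simeq M_1$ over $K$. Then there are $w$-integral tuples $y,y'$ in $M_1$ with $f(y)=0$ and $f(y')=\pi$. Their residues coincide by the uniqueness in (\ref{rel}). Since $\pi$ divides $p$, it follows that $\pi^2$ divides $f(y')-f(y)=\pi$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{MT1} and~\ref{MT2}}
Assume first that each $i$ satisfies one of the three conditions of Theorem~\ref{MT2}. We show by induction on $i$ that $K_i$ has a unique maximal immediate extension. This is clear for the trivially valued field $K_0$. If $K_i$ satisfies hypothesis A, then it is Kaplansky's theorem. If b) holds, then it follows because maximal fields are complete. In the remaining cases it follows from the induction hypothesis and part 2) of Lemma~\ref{coarse}. We have not used here that $K$ is defectless or small.

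Now assume that all three conditions fail for some $i$. By part 1) of Lemma~\ref{coarse}, we may replace $K$ by $K_i$, which is again henselian, and defectless or small. Let $w$ be its coarsening of rank $1$. Then $\chara Kw=p>0$, hypothesis A fails, and the completion of $K$ is not maximal. If $wK\simeq\Z$, then Lemma~\ref{insep} shows that uniqueness fails. So let us assume that $wK$ is dense, and verify the assumptions of Theorem~\ref{many}. Note that an immediate extension of $(K,w)$ is also an immediate extension of $(K,v)$.

If $K$ is small, then $vK$ is countable, and Lemma~\ref{small} provides the element $x$.

Assume that $K$ is defectless. If $Kw$ is not maximal, then it has a transcendental immediate extension $Kw(\bar x)$, since it is algebraically maximal. We then take the Gau{\ss} extension of $(K,w)$ with $xw=\bar x$. If $Kw$ is maximal, then the completion of $(K,w)$ is not maximal, as $v$ and $w$ have the same completion. So there is a bounded immediate approximation type over $(K,w)$. It is transcendental because $(K,w)$ is henselian and defectless, and we let $x$ realize it.

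In all cases, Theorem~\ref{many} shows that there are $2^\kappa$ maximal immediate extensions. This proves Theorem~\ref{MT2}. Theorem~\ref{MT1} is the case $r=1$. Indeed, a field of rank $1$ and its henselization have the same completion, and this completion is maximal if the value group is discrete. \qed

\subsection{Proof of Theorem~\ref{MT3}}
Either $K_\Delta=K$ or $\chara K_\Delta=0$. So the conditions are sufficient by Kaplansky's theorem and part 2) of Lemma~\ref{coarse}.

Assume that both fail. Then some nonzero additive polynomial is not surjective on $Kv$. By part 1) of Lemma~\ref{coarse} we may replace $K$ by the tame field $K_\Delta$. There is a bounded immediate approximation type $\bA$ over $K$, and it is transcendental. Let $S$ be its support. We can find $\eta$ with $0<3\eta<vp$ and $S+\eta\ne S$. If $\chara K=p$, then every sufficiently large $\eta$ will do. Otherwise we take $\eta=vp/p^2$, whose multiples are cofinal in $vK$.

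Choose $\gamma\in S$ with $\gamma+\eta\notin S$. After an affine change of the variable over $K$, we may assume that $\gamma=-\eta$ and that $B_{-\eta}(0,K)\in\bA$. Now (\ref{etaS}) holds, and we apply Proposition~\ref{splitP} with $L=K$. No maximal immediate extension of $L^+$ is isomorphic over $K$ to one of $L^-$. \qed

\subsection{Proof of Corollary~\ref{MC}}
The subfield $K=k(t^\gamma\mid\gamma\in\Gamma)$ of $k((t^\Gamma))$ is countable. By Lemma~\ref{small} and Theorem~\ref{many}, it has $2^{2^{\aleph_0}}$ maximal immediate extensions. Each of them admits at most $2^{\aleph_0}$ embeddings of $K$. So they fall into $2^{2^{\aleph_0}}$ classes even when isomorphisms are not required to fix $K$. On the other hand, there are at most $2^{\aleph_0}$ factor sets $\Gamma\times\Gamma\to k^\times$. \qed

\begin{thebibliography}{99}
\bibitem{BK1} Blaszczok, A. -- Kuhlmann, F.-V.: {\it Algebraic independence of elements in immediate extensions of valued fields}, J. Algebra {\bf 425} (2015), 179--214

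\bibitem{BK2} Blaszczok, A. -- Kuhlmann, F.-V.: {\it On maximal immediate extensions of valued fields}, Math. Nachr. {\bf 290} (2017), 7--18

\bibitem{Du} Dutta, A.: {\it On the non-uniqueness of maximal purely wild extensions}, arXiv:2011.09310

\bibitem{FJ} Fried, M. -- Jarden, M.: {\it Field Arithmetic}, 3rd edition, Springer, Berlin, 2008

\bibitem{Gr} Gravett, K.~A.~H.: {\it Note on a result of Krull}, Proc. Cambridge Philos. Soc. {\bf 52} (1956), 379

\bibitem{Ka} Kaplansky, I.: {\it Maximal fields with valuations}, Duke Math. J. {\bf 9} (1942), 303--321

\bibitem{Kar} Kartas, K.: {\it Decidability via the tilting correspondence}, Algebra Number Theory {\bf 18} (2024), 209--248

\bibitem{Kr} Krull, W.: {\it Allgemeine Bewertungstheorie}, J. Reine Angew. Math. {\bf 167} (1932), 160--196

\bibitem{KuLU} Kuhlmann, F.-V.: {\it Valuation theoretic and model theoretic aspects of local uniformization}, in: Resolution of Singularities, Progr. Math. {\bf 181}, Birkh\"auser, 2000, 381--456

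\bibitem{KuT} Kuhlmann, F.-V.: {\it The algebra and model theory of tame valued fields}, J. Reine Angew. Math. {\bf 719} (2016), 1--43

\bibitem{KuAT} Kuhlmann, F.-V.: {\it Approximation types describing extensions of valuations to rational function fields}, arXiv:2111.10529

\bibitem{KPR} Kuhlmann, F.-V. -- Pank, M. -- Roquette, P.: {\it Immediate and purely wild extensions of valued fields}, Manuscripta Math. {\bf 55} (1986), 39--67

\bibitem{MS} MacLane, S. -- Schilling, O.~F.~G.: {\it Zero-dimensional branches of rank one on algebraic varieties}, Ann. of Math. {\bf 40} (1939), 507--520

\bibitem{Mat} Matsumura, H.: {\it Commutative Ring Theory}, Cambridge University Press, 1986
\end{thebibliography}

\end{document}
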